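# The exact rate of greedy approximation by signed harmonic sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\sigma_n(\tau)=\pm1\pm\frac12\pm\dots\pm\frac1n$ be the greedy approximation to a real number $\tau$. Bettin, Molteni and Sanna found the limit points of $n^{k+1}(\sigma_n-\tau)$ for each fixed $k$. They also found, for almost all $\tau$, the leading term of the logarithm of the smallest errors. For almost all $\tau$ we prove a formula for $|\sigma_n-\tau|$ that is uniform in $k$ in the largest possible range. We then prove a Khintchine–Jarník law that decides every monotone rate of approximation. Finally, we compute the whole Hausdorff dimension spectrum of the approximation exponent, which turns out to be discontinuous.

## 1. Introduction

For $\tau\in\mathbb R$ put $\sigma_0=0$. Let $\sigma_{n+1}=\sigma_n+\frac1{n+1}$ if $\sigma_n\le\tau$, and $\sigma_{n+1}=\sigma_n-\frac1{n+1}$ otherwise. Write
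$$d_n(\tau)=|\tau-\sigma_n(\tau)|,\qquad D_N(\tau)=\min_{0\le n\le N}d_n(\tau),\qquad c_k=2^{\binom k2}k!.$$

### Known results

The best previous results that I know of are due to Bettin, Molteni and Sanna [BMS].

* Their main theorem [BMS, Theorem 1.1] determines, for each **fixed** $k$, the limit points of $n^{k+1}(\sigma_n-\tau)$. For $k\ge1$ and $\tau$ outside a countable set, these are $0,\pm c_k,\pm\infty$.
* By [BMS, Theorem 1.5], almost every $\tau$ satisfies $\liminf \log d_n/(\log n)^2=-1/\log4$. Their proof gives the sharper form
$$0\le\liminf_{n\to\infty}\frac{\log d_n(\tau)+(\log n)^2/\log 4}{\log n\,\log\log n}\le\frac1{\log2}.\tag{1}$$
This leaves the size of the smallest errors undetermined by a factor of about $n^{\log_2\log n}$.

Steinerberger [St] extended the qualitative statement, superpolynomial convergence along a subsequence, to moment sequences. If the signs may be chosen freely, much smaller errors are possible [GTZ, KMS], but that is a different problem.

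### New results

The governing scale is the lower envelope of the scales in the main theorem of [BMS]:
$$G(n)=\min_{k\ge0}\frac{c_k}{n^{k+1}}.$$
Put $t_k=c_{k+1}/c_k=(k+1)2^k$. The minimum is attained at the integer $k=\kappa(n)$ defined by $t_{k-1}\le n<t_k$. We check in Section 2 that
$$\log G(n)=-\frac{(\log n)^2}{\log4}+\frac{\log n\log\log n}{\log2}-\Big(\frac32+\frac{1+\log\log2}{\log2}\Big)\log n+O\big((\log\log n)^2\big).\tag{2}$$
Implied constants are absolute unless indicated otherwise. We write $v_2$ for the $2$-adic valuation and $|E|$ for Lebesgue measure.

**Theorem 1 (uniform formula).** *For almost every $\tau$ there is a $2$-adic integer $\xi$ such that, for all $n\ge n_0(\tau)$,*
$$d_n(\tau)=\frac{c_k}{n^{k+1}}+O\Big(\frac{c_{k+1}}{n^{k+2}}\Big),\qquad k=\min\{v_2(n-\xi),\kappa(n)\}.\tag{3}$$
*Moreover, there is an absolute constant $C$ such that, for almost every $\tau$,*
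$$C^{-1}\le\limsup_{N\to\infty}\frac{D_N(\tau)}{G(N)}\le C.\tag{4}$$

The relative error in (3) is $O(t_k/n)$. So (3) is an asymptotic formula whenever $k2^k=o(n)$, and not only for fixed $k$. The truncation at $\kappa(n)$ is necessary: if $v=v_2(n-\xi)$ and $v-\kappa(n)\to\infty$, then (3) gives $d_n=o(c_vn^{-v-1})$.

For the next theorem, let $\psi:\mathbb N\to(0,\infty)$ be non-increasing with limit $0$, and put
$$W(\psi)=\{\tau: d_n(\tau)\le\psi(n)\text{ for infinitely many }n\}.$$
A *dimension function* is a continuous non-decreasing $f:(0,\infty)\to(0,\infty)$ with $f(0+)=0$.

**Theorem 2 (Khintchine–Jarník law).** *The set $W(\psi)$ has zero or full Lebesgue measure according as*
$$\sum_n\frac{\psi(n)\log n}{n\,G(n)}$$
*converges or diverges. More generally, let $f$ be a dimension function with $f(r)/r$ monotonic, and let $J$ be an interval. Then $\mathcal H^f(W(\psi)\cap J)$ equals $0$ or $\mathcal H^f(J)$ according as $\sum_n f(\psi(n))\log n/(nG(n))$ converges or diverges.*

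For example, for almost every $\tau$ the inequality
$$d_n(\tau)\le\frac{G(n)}{(\log n)^2(\log\log n)^{\beta}}$$
has infinitely many solutions if $\beta\le1$, and finitely many if $\beta>1$. By (2), **the lower limit in (1) equals $1/\log2$** almost everywhere. Theorems 1 and 2 also give, almost everywhere and for *all* large $N$,
$$\log D_N(\tau)=\log G(N)+O(\log\log N).$$

Now define the approximation exponent
$$\lambda(\tau)=\limsup_{n\to\infty}\frac{\log d_n(\tau)}{\log G(n)}=-\log4\cdot\liminf_{n\to\infty}\frac{\log d_n(\tau)}{(\log n)^2}.$$
In this notation, [BMS, Theorem 1.5] says that $\lambda(\tau)=1$ almost everywhere.

**Theorem 3 (dimension spectrum).**
$$\dim_H\{\tau:\lambda(\tau)=\lambda\}=\begin{cases}\dfrac{1+\sqrt{1-\lambda}}{3+\sqrt{1-\lambda}},&0\le\lambda<1,\\[3mm] 1/\lambda,&1\le\lambda\le\infty.\end{cases}$$

The spectrum falls from $1/2$ towards $1/3$ on $[0,1)$ and then jumps to $1$. Formula (3) forces $\lambda(\tau)\ge1$. Hence the exceptional set in Theorem 1 has dimension at least $1/2$, and it cannot be taken countable as it is for fixed $k$.

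The proofs rest on counting the terminating expansions. Let
$$Z_N=\{\tau:d_n(\tau)=0\text{ for some }0\le n\le N\}.$$

**Theorem 4.** *For every bounded open interval $J$ and all $N\ge N_0(J)$, we have $\#(Z_N\cap J)\asymp|J|/G(N)$.*

**Sources of ideas.** The functions $g_k$ below come from [BMS], as do the dichotomy in Lemma 7 and the idea of following first entry times. We reprove what we need, because we need a wider range of $k$. The recursion in Section 3 is in the spirit of the Lasota–Yorke inequality [LY]. The overlap estimate in Section 7 is the standard one for regular systems; see [BDV]. Apart from textbook measure theory, the only external result used in the proofs is the Mass Transference Principle [BV].

## 2. Preliminaries

### Cells

We have $d_0(\tau)=|\tau|$ and $d_{n+1}=|d_n-\frac1{n+1}|$. Hence $d_{n+r}=F_n^r(d_n)$, where $F_n^r$ applies the maps $x\mapsto|x-1/j|$ for $j=n+1,\dots,n+r$ in this order. All the functions $d_n$ and $F_n^r$ are $1$-Lipschitz.

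The set $Z_N$ is finite. Call the components of $\mathbb R\setminus Z_N$ the *$N$-cells*. By induction, each of $d_0,\dots,d_N$ is affine with slope $\pm1$ on each $N$-cell. It follows that
$$D_N(\tau)=\operatorname{dist}(\tau,Z_N).\tag{5}$$
Indeed, suppose $D_N(\tau)=d_n(\tau)=\delta>0$ with $n\le N$. By the Lipschitz property, $(\tau-\delta,\tau+\delta)$ lies in an $N$-cell. So $d_n$ vanishes at one of its endpoints.

### The scales

Note that $2t_k<t_{k+1}\le4t_k$ and that $G$ is decreasing.

To prove (2), let $y=\log_2n$ and define $w$ by $w2^w=n$. Then $\kappa(n)=w+O(1)$. By Stirling's formula, $\log_2G(n)=P(\kappa(n))+O(1)$, where
$$P(x)=\tfrac12x(x-1)+(x+\tfrac12)\log_2x-x\log_2e-(x+1)y.$$
Since $y=w+\log_2w$, we have $P'(x)=O(1)$ for $x=w+O(1)$. Evaluating $P(w)$ gives
$$G(n)\asymp2^{-w(w+3)/2}e^{-w}w^{-1/2}.$$
Now (2) follows from $w=y-\log_2y+O(y^{-1}\log y)$.

Define $g_0(n)=1/(n+1)$ and
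$$g_{k+1}(n)=g_k(n)-g_k(n+2^k).\tag{6}$$
By induction,
$$g_k(n)=c_k\int_{[0,1]^k}\Big(n+1+\sum_{0\le j<k}2^jx_j\Big)^{-k-1}dx.$$
So $g_k$ is positive and decreasing, and $g_{k+1}<g_k$. For $n\ge1$ the integral also gives
$$e^{-t_k/n}\frac{c_k}{n^{k+1}}\le g_k(n)\le\frac{c_k}{n^{k+1}},\qquad g_k(n)\le e^{t_k/n}g_k(n+2^k).\tag{7}$$

We record three consequences. First, if $n\asymp t_k$, then $k=\kappa(n)+O(1)$, and therefore
$$g_k(n)\asymp c_kn^{-k-1}\asymp G(n)\qquad(n\asymp t_k).\tag{8}$$
Second,
$$\log_2\frac1{g_k(n)}=k\log_2n-\frac{k^2}2+O(\log n+k\log k)\qquad(k\ge2,\ n\ge2^k).\tag{9}$$
Third,
$$g_{k+1}(n)\le0.9\,g_k(n+2^{k+1})\qquad(t_k\le0.45\,n).\tag{10}$$
To see (10), put $b=e^{0.45}$. By (6) and (7),
$$g_{k+1}(n)\le(b-1)g_k(n+2^k)\le b(b-1)g_k(n+2^{k+1}),$$
and $b(b-1)<0.9$.

### Renormalization

Put $g_{-1}=\infty$.

**Lemma 5.** *Let $k\ge0$, $t_k\le1.8\,n$ and $x\ge0$.*

*(a) If $x\le g_{k-1}(n)$, then $F_n^{2^k}(x)=|x-g_k(n)|$.*

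*(b) If $x\le0.9\,g_{k-1}(n)$ and $0<r<2^k$, then $F_n^r(x)\ge0.1\,g_{k-1}(n+r)$.*

*Proof.* The case $k=0$ is trivial. Assume the lemma for $k$, and let $t_{k+1}\le1.8n$ and $x\le g_k(n)$. Both $x$ and $x'=g_k(n)-x$ lie in $[0,g_k(n)]$. Moreover,
$$g_k(n)\le0.9\,g_{k-1}(n+2^k)\le0.9\,g_{k-1}(n).$$
This is trivial for $k=0$. For $k\ge1$ it follows from (10), because $t_{k-1}\le0.45n$.

So both parts of the induction hypothesis apply to $x$ at time $n$, and to $x'$ at time $n+2^k$. We obtain $F_n^{2^k}(x)=x'$ and
$$F_n^{2^{k+1}}(x)=|x'-g_k(n+2^k)|=|x-g_{k+1}(n)|.$$
For $0<r<2^{k+1}$ with $r\ne2^k$, we obtain $F_n^r(x)\ge0.1g_{k-1}(n+r)\ge0.1g_k(n+r)$. Finally, if $x\le0.9g_k(n)$, then $x'\ge0.1g_k(n)$, which covers $r=2^k$. ∎

## 3. Counting cells

For large $n$, let $k$ be the largest integer with $t_k\le1.8n$, and put $h=h(n)=2^k$. Then
$$0.9-o(1)\le t_k/n\le1.8,\qquad h\asymp n/\log n.$$
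By the definition of $G$,
$$(1+h/n)^{-\kappa(n+h)-1}\le\frac{G(n+h)}{G(n)}\le(1+h/n)^{-\kappa(n)-1}.$$
Both $\kappa(n)$ and $\kappa(n+h)$ equal $k+O(1)$. So the ratio in the middle is $\exp(-t_k/n+o(1))$.

Fix a large integer $u_0$, and put $u_{i+1}=u_i+h(u_i)$ and $\rho_i=G(u_i)$. Since $e^{-1.8}>0.1$ and $e^{-0.9}<0.45$, we have
$$0.1\le\rho_{i+1}/\rho_i\le0.45.\tag{11}$$
What matters is that $0.45<1/2$. In one step the scale more than halves, while a short cell is cut at most once.

For a bounded open interval $J$, let $L_N(J)=1+\#(Z_N\cap J)$. This is the number of components of $J\setminus Z_N$.

**Proposition 6.** *For $N\ge N_0(J)$ we have $L_N(J)\ll|J|/G(N)$.*

*Proof.* Let $n=u_i$, with $k$ and $h$ as above. Let $z,z'$ be adjacent points of $Z_{n+h}$, neither of which lies in $Z_n$. Let $p,p'\in(n,n+h]$ be the least indices with $d_p(z)=0$ and $d_{p'}(z')=0$.

Suppose $p=p'$. Then $z$ and $z'$ lie in one $(p-1)$-cell, on which $d_{p-1}$ is injective. But $d_{p-1}(z)=d_{p-1}(z')=1/p$, a contradiction. So we may assume $0<p'-p<2^k$. By Lemma 5(b), (7) and (8),
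$$|z-z'|\ge d_{p'}(z)=F_p^{p'-p}(0)\ge0.1\,g_{k-1}(n+2^k)\gg\rho_i.$$

Hence a component $I$ of $J\setminus Z_n$ contains at most $1+C_1|I|/\rho_i$ points of $Z_{n+h}$, with $C_1$ absolute. Summing over $I$ gives
$$L_{u_{i+1}}(J)\le2L_{u_i}(J)+C_1|J|/\rho_i.$$
By (11),
$$\rho_{i+1}L_{u_{i+1}}(J)\le0.9\,\rho_iL_{u_i}(J)+C_1|J|.$$
Thus $\limsup_i\rho_iL_{u_i}(J)\le10C_1|J|$. The bound for general $N$ follows from monotonicity and (11). ∎

## 4. Entry times

Put $T_k=4t_k$. Call $n$ a *$k$-time* of $\tau$ if $n\ge T_k$ and $d_n(\tau)\le g_k(n)$.

**Lemma 7.** *Let $n$ be a $k$-time.*

*(a) We have $d_{n+2^k}=g_k(n)-d_n$.*

*(b) If $d_n>g_{k+1}(n)$, then $n+2^k$ is a $k$-time, and $d_{n+r}\ge0.1g_{k+1}(n+r)$ for $0\le r<2^k$.*

*(c) If $d_n\le g_{k+1}(n)$, then $n+2^{k+1}$ is a $k$-time.*

*(d) We have $d_{n'}\le2g_k(n')$ for all $n'\ge n$ with $n'\equiv n\pmod{2^k}$.*

*Proof.* Since $t_{k+1}\le n$, Lemma 5 applies with both $k$ and $k+1$. By (10), $d_n\le0.9g_{k-1}(n)$. So (a) and (b) follow from Lemma 5 and (6).

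In case (c), Lemma 5(a) and (10) give
$$d_{n+2^{k+1}}=g_{k+1}(n)-d_n\le g_k(n+2^{k+1}).$$

For (d), parts (b) and (c) show that either $n'$ or $n'-2^k$ is a $k$-time. In the second case, (a) and (7) give $d_{n'}\le g_k(n'-2^k)\le e^{1/4}g_k(n')$. ∎

Let $m_0=m_0(\tau)$ be the least $0$-time. It exists because the harmonic series diverges. Given $m_k$, let $m_{k+1}$ be the least $(k+1)$-time satisfying
$$m_{k+1}\ge m_k,\qquad m_{k+1}\equiv m_k\pmod{2^k}.$$
If there is none, put $m_j=\infty$ for all $j>k$.

For $p\le q$ with $p\equiv q\pmod{2^k}$, let $\Phi_{k,p,q}$ be the map obtained by applying successively the reflections $x\mapsto g_k(n)-x$ for $n=p,p+2^k,\dots,q-2^k$. It is an isometry of $\mathbb R$ that does not depend on $\tau$.

**Lemma 8.** *Let $p\equiv q\equiv m_k\pmod{2^k}$ be integers with $\max(m_k,T_{k+1})\le p\le q\le m_{k+1}$. Suppose that $p$ is a $k$-time. Then*
$$d_q=\Phi_{k,p,q}(d_p)\in[0,g_k(q)],$$
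*and $d_n\ge0.1g_{k+1}(n)$ for $p\le n<q$.*

*Proof.* None of $n=p,p+2^k,\dots,q-2^k$ is a $(k+1)$-time, although each is at least $T_{k+1}$. So $d_n>g_{k+1}(n)$ at each of them. Apply Lemma 7(a) and (b) repeatedly. ∎

Let $Y$ be the set of $\tau$ for which some $m_k$ is infinite. **This set is countable.** Indeed, suppose $m_k<\infty=m_{k+1}$. Lemma 7 provides a $p$ as in Lemma 8. Letting $q\to\infty$ shows that $d_p(\tau)$ is determined by $(k,p)$, and $d_p$ is finite-to-one.

For $\tau\notin Y$ put
$$a(\tau)=\liminf_{k\to\infty}\frac{\log_2m_k}{k}\in[1,\infty].$$
Call $\tau$ *late* if $\tau\notin Y$ and $m_k>T_{k+1}$ for all large $k$. Let $\mathcal L$ be the set of late points. Put $\phi(x)=2x-x^2$, which is increasing on $[0,1]$.

**Lemma 9.** *If $\tau\in\mathcal L$, then $\lambda(\tau)=\phi(1/a(\tau))$. If $\tau\notin\mathcal L\cup Y$, then $\lambda(\tau)\ge1$.*

*Proof.* By (2) and (9), as $k\to\infty$ and uniformly in $n\ge2^k$,
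$$\frac{\log g_k(n)}{\log G(n)}=\phi\Big(\frac k{\log_2n}\Big)+o(1).$$
Since $d_{m_k}\le g_k(m_k)$, we get $\lambda(\tau)\ge\phi(1/a(\tau))$ for all $\tau\notin Y$. If such a $\tau$ is not late, then $a(\tau)=1$, so $\lambda(\tau)\ge1$.

If $\tau$ is late, Lemma 8 gives $d_n\ge0.1g_{k+1}(n)$ for $m_k\le n<m_{k+1}$ and $k$ large. For these $n$,
$$\frac{\log d_n}{\log G(n)}\le\phi\Big(\frac{k+1}{\log_2m_k}\Big)+o(1).$$
This gives $\lambda(\tau)\le\phi(1/a(\tau))$. ∎

## 5. The dimension of the late points

Put $\Delta(a)=\dfrac{2a-1}{4a-1}$ for $1\le a<\infty$, and $\Delta(\infty)=\frac12$.

Given $k_0\ge1$ and a non-decreasing sequence of integers $y_k\ge k$, indexed by $k\ge k_0$, write
$$S_k=\sum_{j=k_0+1}^k(y_j-j+1),\qquad R_k=ky_k-\frac{k^2}2\ \ge\ \frac{ky_k}2.$$

**Proposition 10.** *For $1\le a\le\infty$, we have $\dim_H\{\tau\in\mathcal L:a(\tau)\le a\}\le\Delta(a)$. In particular, $\mathcal L$ is Lebesgue null.*

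*Proof.* By countable stability of dimension, we may fix $k_0$ and $p$ and consider only those $\tau$ with $m_{k_0}=p$ and $m_k>T_{k+1}$ for all $k\ge k_0$. Since $d_p$ is an isometry on each of finitely many cells, it suffices to bound the dimension of the set of values $d_p(\tau)$. Put $y_k=\lfloor\log_2m_k\rfloor$, and fix $\Delta(a)<\delta<s<1$.

*Claim: $S_k\le\delta R_k$ for infinitely many $k$.*

Suppose not. Then for all large $k$,
$$S_k-S_{k-1}=y_k-k+1<\frac{S_k}{\delta k}-\frac k2+1.$$
In terms of $b_k=S_k/k^2\ge0$, this reads $(k^2-k/\delta)b_k<(k-1)^2b_{k-1}-k/2+1$. Hence
$$k(b_k-b_{k-1})\le\Big(\frac1\delta-2+o(1)\Big)b_{k-1}-\frac12+o(1).\tag{12}$$
If $\delta>1/2$, the right side is eventually at most $-1/4$. Then $b_k\to-\infty$, which is impossible.

If $\delta\le1/2$, then $a<\infty$ and $0\le1/\delta-2<1/(2a-1)$. So there are $B>a-\frac12$ and $\eta>0$ such that the right side of (12) is at most $-\eta$ whenever $k$ is large and $b_{k-1}\le B$. Since $(y_j)$ is non-decreasing,
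$$b_k\le\frac{y_k}k-\frac12+o(1).$$
As $a(\tau)\le a$, we have $b_k\le B$ for arbitrarily large $k$. From such an index on, induction gives $b_j\le b_{j-1}-\eta/j$. Again $b_j\to-\infty$. This proves the claim.

Now fix $k$ and $y\ge k$. There are at most $\binom{y+k}k\le4^y$ possible sequences $(y_{k_0+1},\dots,y_k)$ with $y_k=y$. Given $m_{j-1}$ and $y_j$, the congruence for $m_j$ leaves at most $2^{y_j-j+1}$ choices. So each such sequence arises from at most $2^{S_k}$ sequences $(m_{k_0+1},\dots,m_k)$. By Lemma 8, each of the latter confines $d_p(\tau)$ to one interval of length
$$g_k(m_k)\le k!\,2^{-R_k}.$$

By the claim, for every $K$ the intervals with $k\ge K$ and $S_k\le\delta R_k$ cover our set. The sum of the $s$-th powers of their lengths is at most
$$\sum_{k\ge K}\sum_{y\ge k}4^y\,k!\,2^{-(s-\delta)ky/2}.$$
This tends to $0$ as $K\to\infty$. So the dimension is at most $s$, and we let $s\downarrow\Delta(a)$. ∎

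**Proposition 11.** *For $1<a\le\infty$, we have $\dim_H\{\tau\in\mathcal L:a(\tau)=a\}\ge\Delta(a)$.*

*Proof.* **Step 1: a Cantor set.** Let $(y_k)$ be any non-decreasing sequence of integers with $\liminf y_k/k=a$. Choose $k_0$ such that $k2^{y_k}>T_{k+1}$ for all $k\ge k_0$. We show that the dimension is at least $\delta:=\liminf S_k/R_k$. We may assume $\delta>0$.

Put $n_{k_0}=p=k_02^{y_{k_0}}$. Consider the words $(n_{k_0},\dots,n_k)$ with
$$j2^{y_j}\le n_j<(j+1)2^{y_j},\qquad n_j\equiv n_{j-1}\pmod{2^{j-1}}\qquad(k_0<j\le k).$$
They are increasing, and there are exactly $2^{y_j-j+1}$ choices at step $j$. To each word we attach an open interval $I$, of *generation $k$*, with two properties:

* $m_j(\tau)=n_j$ for $\tau\in I$ and $k_0\le j\le k$;
* $d_{n_k}$ maps $I$ isometrically onto $(0,g_k(n_k))$.

For $k=k_0$ take $I=(1+\frac12+\dots+\frac1p)+(0,g_{k_0}(p))$. On this interval $d_n>g_0(n)$ for all $n<p$. Hence $m_0=\dots=m_{k_0}=p$.

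Given $I$ of generation $k$, put $n=n_k$ and cut $I$ at the point where $d_n=g_{k+1}(n)$. On the part where $d_n<g_{k+1}(n)$ we have $m_{k+1}=n$. By Lemma 7(a) and (6), $d_{n+2^k}$ maps the other part isometrically onto $(0,g_k(n+2^k))$. Repeat the cut on that part, with $n+2^k$ in place of $n$. For every $n\ge n_k$ congruent to $n_k$ modulo $2^k$, this produces a subinterval on which $m_{k+1}=n$ and which $d_n$ maps isometrically onto $(0,g_{k+1}(n))$. We keep those for which $n$ is an allowed value of $n_{k+1}$.

The intervals of generation $k$ are disjoint and have length at least $\ell_k=g_k((k+1)2^{y_k})$. The sequence $\ell_k$ decreases to $0$, and (9) gives $\log_2(1/\ell_k)\sim R_k$.

Each infinite word determines a point, namely the intersection of the closures of its intervals. Let $\mu$ be the distribution of this point when every choice is made uniformly. An interval $U$ with $\ell_k\le|U|<\ell_{k-1}$ meets at most two of the closed intervals of generation $k-1$. Since $S_k-S_{k-1}\le y_k=o(R_k)$,
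$$\mu(U)\le2^{1-S_{k-1}}\le2^{-(\delta-o(1))R_k}\le|U|^{\delta-o(1)}.$$
By the mass distribution principle, the set of these points has dimension at least $\delta$. Apart from countably many endpoints, each of them is late and has $a(\tau)=a$.

**Step 2: the choice of $(y_k)$.** If $a=\infty$, take $y_k=\lceil k\log k\rceil$. Then $S_k/R_k\to1/2$.

Let $a<\infty$ and $\varepsilon>0$. Put $K_1=2$ and $K_{i+1}=2K_i^{2+\varepsilon}$. Define
$$y(x)=\begin{cases}2ax\,(x/K_i)^\varepsilon,&K_i\le x\le K_i^2,\\ aK_{i+1},&K_i^2\le x<K_{i+1},\end{cases}$$
and $y_k=\lceil y(k)\rceil$. The function $y$ is non-decreasing and $y(x)\ge ax$. Taking $k$ just below $K_{i+1}$ shows that $\liminf y_k/k=a$. Put
$$A(x)=\int_2^xy(u)\,du,\qquad Q(x)=\frac{A(x)-x^2/2}{xy(x)-x^2/2}.$$

For large $i$ we have $A(K_i)\ge aK_i(K_i-K_{i-1}^2)\ge2aK_i^2/(2+\varepsilon)$. So on $[K_i,K_i^2]$,
$$A(x)=A(K_i)+\frac{xy(x)-2aK_i^2}{2+\varepsilon}\ge\frac{xy(x)}{2+\varepsilon}.$$
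On that interval $v=y(x)/x\ge2a$, and therefore
$$Q(x)\ge\frac{v/(2+\varepsilon)-1/2}{v-1/2}\ge\frac{4a/(2+\varepsilon)-1}{4a-1}=:\delta_\varepsilon.$$
On $[K_i^2,K_{i+1})$ we have $Q\le1$, and the numerator and denominator of $Q$ have the same positive derivative $y(x)-x$. So $Q$ is non-decreasing there. Thus $Q(x)\ge\delta_\varepsilon$ for all large $x$.

Finally, $S_k\ge A(k)-k^2/2-O_{a,\varepsilon}(1)$ and $R_k\sim ky(k)-k^2/2$. Hence $\liminf S_k/R_k\ge\delta_\varepsilon$. Since $\delta_\varepsilon\to\Delta(a)$ as $\varepsilon\to0$, the proof is complete. ∎

## 6. Proofs of Theorems 1 and 4

**Proposition 12.** *For almost every $\tau$, we have $m_k\le T_{k+1}$ for all large $k$.*

*Proof.* The set $Y\cup\mathcal L$ is null. So for almost every $\tau$ the inequality holds for infinitely many $k$. Put
$$B_k=\{\tau:m_k\le T_{k+1},\ m_{k+1}>T_{k+2}\}.$$
By the Borel–Cantelli lemma, it suffices to prove that $\sum_k|B_k\cap J|<\infty$ for each bounded open interval $J$.

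For $\tau\in B_k$, let $p$ be the least $k$-time with $p\ge T_{k+1}$ and $p\equiv m_k\pmod{2^k}$. By Lemma 7, $p<T_{k+1}+2^{k+1}$. Put $N=T_{k+1}+3\cdot2^k$.

We claim that $p$ is the same for all points of $B_k$ in a given $N$-cell. Let $j\le k$ and $T_j\le n\le N-2^k$. If $d_n(\tau)=g_j(n)$, then $d_{n+2^j}(\tau)=0$ by Lemma 7(a), so $\tau\in Z_N$. Therefore, whether $n$ is a $j$-time does not vary within an $N$-cell. These data determine $m_0,\dots,m_k$ and $p$, which proves the claim.

Let $q$ be the least integer greater than $T_{k+2}$ with $q\equiv p\pmod{2^k}$. Then $p\le q\le m_{k+1}$. Lemma 8 confines $d_p(\tau)$ to an interval of length $g_k(q)$ that depends only on $k$ and $p$. Since $d_p$ is an isometry on each $N$-cell, $B_k$ has measure at most $g_k(T_{k+2})$ in each $N$-cell.

By Proposition 6, (7) and (8), for large $k$,
$$|B_k\cap J|\ll|J|\,\frac{g_k(T_{k+2})}{G(N)}\ll|J|\Big(\frac N{T_{k+2}}\Big)^{k+1}=|J|\Big(\frac{8k+19}{16k+48}\Big)^{k+1}\le2^{-k}|J|.\qquad∎$$

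**Proof of Theorem 1.** Let $\tau$ be as in Proposition 12. The $m_k$ converge $2$-adically to some $\xi$, and $\xi\equiv m_k\pmod{2^k}$ for all $k$. Let $n$ be large, and put $K=\kappa(n)-4$ and $v=v_2(n-\xi)$. Then
$$m_0\le\dots\le m_K\le T_{K+1}\le t_{K+3}\le n.$$

Suppose first that $v<K$. Then $n-m_{v+1}$ is a positive odd multiple of $2^v$. So $n'=n-2^v$ satisfies $n'\ge m_{v+1}\ge T_{v+1}$ and $n'\equiv m_{v+1}\pmod{2^{v+1}}$. By Lemmas 5(a) and 7(d),
$$|d_n-g_v(n')|=\big|F_{n'}^{2^v}(d_{n'})-F_{n'}^{2^v}(0)\big|\le d_{n'}\le2g_{v+1}(n').$$
Since $(n/n')^{v+2}=1+O(t_v/n)$, formula (3) follows from (7).

Suppose now that $v\ge K$. Lemma 7(d) and (8) give $d_n\le2g_K(n)\ll G(n)$. In this case $K\le k\le\kappa(n)$, so both $c_kn^{-k-1}$ and $c_{k+1}n^{-k-2}$ are $\asymp G(n)$. Hence (3) holds again.

For the upper bound in (4), let $N$ be large and put $K=\kappa(N)-4$. Take the largest $n\le N$ with $n\equiv m_K\pmod{2^K}$. Then $n\ge m_K$, and Lemma 7(d), (7) and (8) give
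$$D_N\le2g_K(n)\le2e^{1/4}g_K(N)\ll G(N).$$

For the lower bound, let $E_M$ be the set of $\tau$ with $D_N(\tau)\le cG(N)$ for all $N\ge M$. Let $c>0$ be a sufficiently small absolute constant. Then (5) and Proposition 6, with $N\to\infty$, give $|E_M\cap J|\le|J|/2$ for every bounded open interval $J$. By the Lebesgue density theorem, every $E_M$ is null. ∎

**Proof of Theorem 4.** The upper bound is Proposition 6. For the lower bound, let $P_N$ be a maximal $G(N)$-separated subset of $Z_N\cap J$. By (4) and (5), for large $N$ a subset of the middle half of $J$ of measure at least $|J|/4$ lies within $2CG(N)$ of $Z_N\cap J$. It therefore lies within $(2C+1)G(N)$ of $P_N$. Hence
$$\#P_N\asymp|J|/G(N)\qquad(N\ge N_0(J)).\tag{13}$$
This proves the theorem. ∎

## 7. Proof of Theorem 2

Let
$$W^*(\psi)=\{\tau:\operatorname{dist}(\tau,Z_N)\le\psi(N)\text{ for infinitely many }N\}.$$
By (5), $W(\psi)\subset W^*(\psi)$. Conversely, if $D_N(\tau)\le\psi(N)$, then $d_n(\tau)\le\psi(N)\le\psi(n)$ for some $n\le N$. If $\tau\in W^*(\psi)\setminus\bigcup_NZ_N$, infinitely many different $n$ arise in this way, because $\psi(N)\to0$. So the two sets differ by a countable set, and we may work with $W^*(\psi)$.

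By (11) and the estimate $h(n)\asymp n/\log n$,
$$\sum_{u_i\le n<u_{i+1}}\frac{\log n}{nG(n)}\asymp\frac1{\rho_i}\asymp\frac1{\rho_{i+1}}.$$
As $f\circ\psi$ is non-increasing, the series in the theorem converges if and only if $\sum_if(\psi(u_i))/\rho_i$ does. The Lebesgue case is $f(r)=r$. We may assume that $J$ is bounded and open.

**Convergence.** Each point of $W^*(\psi)$ lies, for infinitely many $i$, within $\psi(u_i)$ of $Z_{u_{i+1}}$. By Proposition 6, the part of this neighbourhood inside $J$ is covered by $O_J(1/\rho_i)$ intervals of length $\psi(u_i)$. So convergence of the series gives $\mathcal H^f(W^*(\psi)\cap J)=0$.

**Divergence for Lebesgue measure.** Put $r_i=\min(\psi(u_i),\rho_i/3)$ and $\eta_i=r_i/\rho_i$. Then $\sum\eta_i=\infty$. For large $i$, with $P_N$ as in (13), define
$$V_i=\bigcup_{z\in P_{u_i}}[z-r_i,z+r_i].$$
By (13), $|V_i|\asymp|J|\eta_i$. For $j>i$, each interval of $V_i$ meets at most $2r_i/\rho_j+2$ intervals of $V_j$. So by (11),
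$$|V_i\cap V_j|\ll\frac{|J|}{\rho_i}\Big(\frac{r_i}{\rho_j}+1\Big)r_j\le|J|\big(\eta_i\eta_j+0.45^{\,j-i}\eta_j\big).$$
The second-moment form of the Borel–Cantelli lemma now gives
$$\big|\limsup_iV_i\big|\ge\limsup_{M\to\infty}\frac{\big(\sum_{i\le M}|V_i|\big)^2}{\sum_{i,j\le M}|V_i\cap V_j|}\gg|J|.$$
The set $\limsup V_i$ lies in $W^*(\psi)\cap\overline J$, and the implied constant does not depend on $J$. By the Lebesgue density theorem, $W^*(\psi)$ has full measure.

**Divergence for $\mathcal H^f$.** In dimension one, the Mass Transference Principle [BV, Theorem 2] states the following.

> Let $f$ be a dimension function with $f(r)/r$ monotonic, and let $B(x_i,r_i)$ be closed balls in $\mathbb R$ with $r_i\to0$. If $\limsup B(x_i,f(r_i))$ has full Lebesgue measure, then $\mathcal H^f(J\cap\limsup B(x_i,r_i))=\mathcal H^f(J)$ for every ball $J$.

Apply this to the balls $B(z,\psi(N))$ with $N\ge1$ and $z\in Z_N$. Their limsup set is $W^*(\psi)$. The limsup set of the rescaled balls is $W^*(f\circ\psi)$, which has full measure by the previous step. ∎

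## 8. Proof of Theorem 3

Write $\Lambda_\lambda=\{\tau:\lambda(\tau)=\lambda\}$.

**The case $\lambda\ge1$.** For $1\le\gamma<\infty$ and $0<s\le1$, apply Theorem 2 with $\psi=G^\gamma$ and $f(r)=r^s$. It gives $\mathcal H^s(W(G^\gamma))=\infty$ if $s\gamma\le1$, and $\mathcal H^s(W(G^\gamma))=0$ if $s\gamma>1$.

For finite $\lambda\ge1$ we have
$$\Lambda_\lambda\supset W(G^\lambda)\setminus\bigcup_{j\ge1}W(G^{\lambda+1/j}),$$
so $\mathcal H^{1/\lambda}(\Lambda_\lambda)=\infty$. On the other hand, $\Lambda_\lambda\subset W(G^\gamma)$ whenever $1\le\gamma<\lambda\le\infty$. Hence $\dim_H\Lambda_\lambda=1/\lambda$ for $1\le\lambda\le\infty$.

**The case $0\le\lambda<1$.** Define $a\in(1,\infty]$ by $1/a=1-\sqrt{1-\lambda}$, so that $\phi(1/a)=\lambda$. By Lemma 9,
$$\Lambda_\lambda\setminus Y=\{\tau\in\mathcal L:a(\tau)=a\}.$$
Since $Y$ is countable, Propositions 10 and 11 give
$$\dim_H\Lambda_\lambda=\Delta(a)=\frac{2-1/a}{4-1/a}=\frac{1+\sqrt{1-\lambda}}{3+\sqrt{1-\lambda}}.\qquad∎$$
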